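\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\title[A converse theorem with twists ramified at one place]{A converse theorem for $\GL_2$ over function fields with twists ramified at one place}
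\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\subsection*{Abstract}
We prove a converse theorem for $\GL_2$ over any global function field in which the twisting characters may ramify at only one place. The level is arbitrary, and the Euler product is assumed to satisfy size conditions of Ramanujan and Sato--Tate type. In this setting the matrices supplied by the functional equations need not generate a group of finite index. As a consequence, we characterise the $L$-functions of cusp forms not induced from the constant field extension, and we obtain the Riemann hypothesis for Euler products satisfying our axioms.

\section{Introduction}
A converse theorem recognises automorphic $L$-functions by the functional equations of their twists, and a basic problem is to decide how few twists are needed. Weil \cite{Weil} and Jacquet--Langlands \cite{JL} allow ramification at infinitely many places. For $\GL_n$ with $n\geq3$, Cogdell--Piatetski-Shapiro showed that it is enough to use twists unramified outside a non-empty finite set $S$ containing the archimedean places, provided that the $S$-integers have class number one \cite[Theorem~3]{CPS}. Booker--Krishnamurthy removed the last condition over number fields \cite{BK}. These proofs obtain invariance under upper and lower triangular matrices, and then use the fact that such matrices generate a congruence subgroup.

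For $n=2$, a theorem of Vaserstein \cite{Vas} makes this strategy available when there are infinitely many $S$-units; see Piatetski-Shapiro \cite{PS} and the recent work of Li--Zhang \cite{LZ}. Three cases remain: $\Q$, an imaginary quadratic field, and a function field, each with $S$ a single place. Here the unipotent matrices generate in general a subgroup of infinite index (cf.\ \cite{Serre}). Over $\Q$, the idea that the Euler product should make up for this goes back to Conrey--Farmer \cite{CF}, and was made a conjecture by Farmer--Koutsoliotas--Lemurell (see \cite{BBB,BLZ}). For holomorphic forms with trivial character, Booker--Lee--Zubrilina obtain that conjecture for all levels up to $36$ except $29$ and $31$, and a finiteness theorem in every level \cite{BLZ}. Over function fields, the most recent converse theorem for $\GL_2$ known to us, that of Agarwal--Krishnamurthy \cite{AK}, still allows the twists to ramify at almost every place.

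In this paper we treat the third case, for every function field, every place and every level. We impose three conditions on the absolute values of the coefficients.

The proof has two parts. In Section~\ref{sec:asymptotic} we show that the Fourier series attached to the Euler product is invariant under a congruence subgroup up to an error which tends to zero in mean square at the boundary. The main observation is that the vectors satisfying the functional equation in this weak sense form a \emph{closed} subspace of a unitary representation. We prove this by bounding shifted convolution sums in absolute value, as Holowinsky did for cusp forms \cite{Hol}. A Hilbert space form of the Tur\'an--Kubilius inequality (cf.\ \cite{Kat}) then passes from one additive twist to the others with the same denominator.

In Section~\ref{sec:main} we use a Poincar\'e series to deduce that the coefficients are extremal for a spectral large sieve inequality of the type introduced in \cite{DI}. The spectral approach to converse theorems is due to Venkatesh \cite{Ven}; see also \cite{BFL}. We then show that an extremal multiplicative function correlates with a single cusp form. For this we adapt to a family on $\GL_2$ the method of Matom\"aki--Radziwi{\l}{\l} \cite{MR}, whose function field version is in \cite{KMT}, and the pretentious large sieve of Granville--Harper--Soundararajan \cite{GHS}. This step uses the Riemann hypothesis for Rankin--Selberg $L$-functions, which is why we restrict to function fields.

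Let $K$ be a global function field with constant field $\mathbb{F}_q$ and ad\`ele ring $\A$. Fix a place $\infty$, call the other places \emph{finite}, and let $\OO$ be the ring of functions regular outside $\infty$. We write $|\fb|=q^{\deg\fb}$ for the norm of an ideal of $\OO$, and reserve $\p$ for primes. Given a representation $\Pi=\bigotimes_v\Pi_v$ of $\GL_2(\A)$, put
\[
L_{\mathrm{fin}}(s,\Pi)=\prod_{\p}L(s,\Pi_\p)=\sum_{\fb}a(\fb)|\fb|^{-s}.
\]
We call $L(s,\Pi)=\prod_vL(s,\Pi_v)$ \emph{nice} if $L(s,\Pi)$ and $L(s,\widetilde\Pi)$ are polynomials in $q^{-s}$ and $L(s,\Pi)=\epsilon(s,\Pi)L(1-s,\widetilde\Pi)$. Our main result is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $\Pi$ be an irreducible admissible generic representation of $\GL_2(\A)$ whose central character $\omega$ is trivial on $K^\times$. Assume that:
\begin{enumerate}[(a)]
\item $\Pi_\p$ is tempered for every finite place $\p$;
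\item $\sum_{\deg\p=j}|a(\p)|^2=(1+O(j^{-\vartheta}))q^j/j$ for some $\vartheta>0$;
\item $\sum_{\deg\p\leq n,\ |a(\p)|\geq3/2}|\p|^{-1}\gg\log n$ for large $n$.
\end{enumerate}
Suppose that $L(s,\Pi\otimes\chi)$ is nice for every unitary id\`ele class character $\chi$ which is unramified outside $\infty$ and has sufficiently large conductor at $\infty$. Then there is a unitary cuspidal automorphic representation $\pi$ of $\GL_2(\A)$ with $L(s,\pi_\p)=L(s,\Pi_\p)$ for every finite $\p$. In particular, $\pi_\p\cong\Pi_\p$ whenever $\Pi_\p$ is unramified.
\end{theorem}

No conclusion about $\Pi_\infty$ beyond its central character is possible, since its highly ramified twists depend on nothing else. We do not know how to remove (a)--(c). By the next result, proved in Section~\ref{sec:cor}, they exclude no cusp forms except those induced from the constant quadratic extension of $K$.

\begin{corollary}\label{cor}
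An Euler product equals $L_{\mathrm{fin}}(s,\pi)$, factor by factor, for a unitary cuspidal $\pi\not\cong\pi\otimes(-1)^{\deg}$ if and only if it equals $L_{\mathrm{fin}}(s,\Pi)$ for some $\Pi$ as in Theorem~\ref{thm:main}. For such $\Pi$, and every unitary $\chi$ unramified outside $\infty$, the function $L_{\mathrm{fin}}(s,\Pi\otimes\chi)$ is a polynomial in $q^{-s}$ whose zeros with $\operatorname{Re}s>0$ lie on the line $\operatorname{Re}s=\frac12$.
\end{corollary}

\section{Preliminaries}
Implied constants may depend on $K$, $\infty$ and $\Pi$.

\subsection{Whittaker functions}
Write $\A=K_\infty\times\A_f$, $\delta=\deg\infty$ and $q_\infty=q^\delta$. Let $\varpi$ and $\varpi_\p$ be uniformisers at $\infty$ and $\p$, and give each $\OO_v$ volume $1$. Let $G=\GL_2$, with upper triangular subgroup $B=TN$, and put
\[
u(x)=\sm1x01,\qquad\bar u(x)=\sm10x1,\qquad t(y)=\sm y001,\qquad w=\sm0{-1}10.
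\]
Fix a character $\psi$ of $\A/K$ such that $\psi_\infty$ has conductor $\OO_\infty$. Let $S_0$ be a non-empty finite set of primes outside which $\Pi_\p$ and $\psi_\p$ are unramified. Choose $\partial\in\A_f^\times$, equal to $1$ outside $S_0$, such that $\psi_\p$ has conductor $\partial_\p^{-1}\OO_\p$.

For $\xi\in\Pi_f=\bigotimes_\p\Pi_\p$ with Whittaker function $W_\xi$, put $\kappa_\xi(y)=|y|^{-1/2}W_\xi(t(y))$. Then
\begin{equation}\label{eq:kirillov}
\kappa_{u(x)\xi}(y)=\psi(xy)\kappa_\xi(y),\qquad\kappa_{t(z)\xi}(y)=|z|^{1/2}\kappa_\xi(yz).
\end{equation}
The newvector $\xi^0$ is fixed by the matrices in $G(\widehat\OO)$ with bottom row congruent to $(0,1)$ modulo the conductor. We normalise it by $\kappa_{\xi^0}(y)=a(\partial y)$, where an id\`ele stands for its ideal and $a$ vanishes on non-integral ideals.

We use the following standard facts about Kirillov models of tempered representations. The local functions $\kappa_{\xi_\p}$ vanish outside a compact subset of $K_\p$, are $O(1+|\ord_\p y|)$, and include all of $C_c^\infty(K_\p^\times)$. Their $L^2$ norm for the additive measure is $G(K_\p)$-invariant. Put $I_\p=\int_{K_\p}|\kappa_{\xi_\p^0}|^2$ and $K_S=\prod_{\p\in S}K_\p$. For $S\supset S_0$ and $\xi=\xi_S\otimes\bigotimes_{\p\notin S}\xi_\p^0$, the formula
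\begin{equation}\label{eq:norm}
\|\xi\|^2=\prod_{\p\in S}I_\p^{-1}\int_{K_S}|\kappa_{\xi_S}(x)|^2dx
\end{equation}
therefore defines a $G(\A_f)$-invariant norm on $\Pi_f$.

\subsection{Multiplicative functions}
Let $f$ be multiplicative with $f(\p^e)\ll(e+1)^2$. By (a), this applies to $|a|^2$. We measure a power series in $X$ by the sum of the absolute values of its coefficients. In this norm, for any set $\mathcal P$ of primes of degree at least $h$,
\begin{equation}\label{eq:euler}
\prod_{\p\in\mathcal P}\sum_{e\geq0}f(\p^e)(X/q)^{e\deg\p}=\exp\Big(\sum_{\p\in\mathcal P}f(\p)(X/q)^{\deg\p}\Big)\big(1+O(q^{-h})\big),
\end{equation}
since the quotient of corresponding factors is $1+O(|\p|^{-2})$.

\begin{lemma}\label{lem:mean}
If $f\geq0$ and $n\geq1$, then
\[
q^{-n}\sum_{\deg\fb=n}f(\fb)\ll\frac1n\exp\Big(\sum_{\deg\p\leq n}\frac{f(\p)}{|\p|}\Big).
\]
Under (a) and (b), $q^{-n}\sum_{\deg\fb=n}|a(\fb)|^2$ tends to a positive limit. This remains true if $\fb$ is required to be prime to a fixed ideal.
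\end{lemma}
\begin{proof}
Writing $n=\sum_{\p^e\|\fb}\deg\p^e$ gives
\begin{equation}\label{eq:chebyshev}
n\sum_{\deg\fb=n}f(\fb)\leq\sum_{\fc}f(\fc)\sum_{\deg\p^e=n-\deg\fc}f(\p^e)\deg\p^e\ll q^n\sum_{\deg\fc\leq n}\frac{f(\fc)}{|\fc|},
\end{equation}
and the first claim follows. By (b) and \eqref{eq:euler}, $(1-X)\sum_\fb|a(\fb)|^2(X/q)^{\deg\fb}$ has finite norm and is positive at $X=1$. This gives the rest.
\end{proof}

\subsection{The Riemann hypothesis}
For functions on the primes, write
\[
\langle f,g\rangle_j=jq^{-j}\sum_{\deg\p=j}f(\p)\overline{g(\p)},\qquad\|f\|_j^2=\langle f,f\rangle_j.
\]
Let $\sigma,\sigma'$ be unitary cuspidal representations of $\GL_1(\A)$ or $\GL_2(\A)$ with conductors of degree at most $D$, where $D\geq1$. We write $\sigma(\p)$ for the Dirichlet coefficient at $\p$. By Weil, Deligne, Drinfeld and Lafforgue \cite{Del}, \cite[Th\'eor\`emes~VI.9, VI.10]{Laf}, these representations are tempered, and $L(s,\sigma\times\widetilde\sigma')$ is a rational function of $q^{-s}$ of degree $O(D)$ which satisfies the Riemann hypothesis. Hence
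\begin{equation}\label{eq:RH}
\langle\sigma,\sigma'\rangle_j=\sum_{z:\ \sigma\cong\sigma'\otimes z^{\deg}}z^j+O(Dq^{-j/2}).
\end{equation}
For $\sigma=\sigma'$ the sum runs over $z=1$ or over $z=\pm1$. In the latter case $\sigma(\p)=0$ when $\deg\p$ is odd.

\section{Asymptotic modularity}\label{sec:asymptotic}
From now on $\Pi$ is as in Theorem~\ref{thm:main}. For $\xi\in\Pi_f$, define a sequence $F^\xi=(F_n^\xi)$ of functions on $K_\infty$ by the finite sums
\[
F_n^\xi(x)=q_\infty^{-n/2}\sum_{m\in K,\ |m|_\infty=q_\infty^n}\kappa_\xi(m)\psi_\infty(mx).
\]
A matrix $\gamma=\sm\alpha\beta cd\in G(K)$ acts on sequences from the right by
\[
(F|\gamma)_n(x)=\omega_\infty(cx+d)F_{n+i}(\gamma x),\qquad q_\infty^i=\left|(cx+d)^2/\det\gamma\right|_\infty.
\]
We write $F\approx F'$ if $F_n-F_n'\to0$ in $L^2$ on every compact set avoiding a certain finite set. The action preserves this relation. By \eqref{eq:kirillov},
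\begin{equation}\label{eq:borel}
F^{b\xi}|b=F^\xi\qquad\text{for }b\in B(K).
\end{equation}
Given an ideal $\m\neq\OO$ and $y\in\A_f^\times$, put
\[
J_f=\left\{g\in G(\widehat\OO):g\equiv\sm1*01\bmod\m\right\},\qquad\Gamma_y=G(K)\cap t(y)J_ft(y)^{-1}.
\]
If $\fy$ is the ideal of $y$, then $\Gamma_y$ consists of the matrices of determinant $1$ with $\alpha,d\in1+\m$, $\beta\in\fy$ and $c\in\m\fy^{-1}$. This section is devoted to the following intermediate result.

\begin{theorem}\label{thm:asymptotic}
There is an ideal $\m$, divisible by the conductor of $\Pi_f$ and by all primes in $S_0$, such that $F^{t(y)\xi^0}|\gamma\approx F^{t(y)\xi^0}$ for all $y\in\A_f^\times$ and $\gamma\in\Gamma_y$.
\end{theorem}

\subsection{Mean squares}
Put $\E_nf=q_\infty^{-n}\sum_{|m|_\infty=q_\infty^n}f(m)$, and let $m^S$ be the part of the ideal $(m)$ prime to $S$. The first lemma is an estimate of the kind proved by Shiu \cite{Shiu}. It uses only (a) and (b).

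\begin{lemma}\label{lem:shiu}
Let $S\supset S_0$ be finite, and let $\Phi\geq0$ be an integrable function on $K_S$, invariant under an open subgroup of $K_S^\times$. Then
\[
\limsup_{n\to\infty}\E_n\big(\Phi(m)|a(m^S)|^2\big)\ll\prod_{\p\in S}I_\p^{-1}\int_{K_S}\Phi,
\]
uniformly in $S$ and $\Phi$. In particular, $\limsup_n\E_n|\kappa_\xi|^2\ll\|\xi\|^2$ uniformly in $\xi$.
\end{lemma}
\begin{proof}
First let $\Phi$ be the indicator of a coset $x\prod_{\p\in S}(1+\ff\OO_\p)$, where $\ff$ has support $S$. Its integral is $|x|_S/|\ff|$. The ideals $m^S$ that occur lie in one ray class modulo $\ff$ and have degree $D$, where $q^D=q_\infty^n|x|_S$. Each occurs at most $q-1$ times. By \eqref{eq:RH} for characters, a ray class contains $O(q^j/(j\varphi(\ff)))+O_\ff(q^{j/2})$ primes of degree $j$. We insert this in the inner sum of \eqref{eq:chebyshev} and use (b) and Lemma~\ref{lem:mean}. For large $D$ this gives
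\[
\E_n\big(\Phi(m)|a(m^S)|^2\big)\ll|x|_S\Big(\frac1{\varphi(\ff)}\prod_{\p\in S}\Big(\sum_{e\geq0}\frac{|a(\p^e)|^2}{|\p|^e}\Big)^{-1}+O_\ff(D^{-1})\Big).
\]
This is the required bound, because $I_\p=|\partial_\p|^{-1}(1-|\p|^{-1})\sum_e|a(\p^e)|^2|\p|^{-e}$. The left-hand side is also $O(|x|_S)$ for all $n$, by Lemma~\ref{lem:mean}. A general $\Phi$ is a sum of multiples of such indicators with the same $\ff$, so dominated convergence applies. The last claim follows from \eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{lem:uniform}
Let $\Pi'$ be a representation satisfying (a) and (b), possibly $\Pi$ itself. For $\xi\in\Pi_f$, $\xi'\in\Pi_f'$ and a compact open set $\Omega\subset K_\infty$,
\[
\int_\Omega F_n^\xi\overline{F_n^{\xi'}}\,dx=\vol(\Omega)\,\E_n(\kappa_\xi\overline{\kappa_{\xi'}})+o(1)\qquad(n\to\infty).
\]
\end{lemma}
\begin{proof}
We may assume that $\xi,\xi'$ are pure tensors. On expanding the product, only pairs $m,m+h$ with $h$ in a fixed finite set contribute, and $h=0$ gives the main term. So it suffices to show that $\E_n|\kappa_\xi(m)\kappa_{\xi'}(m+h)|\to0$ for fixed $h\neq0$.

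Take $S$ large and put $\Phi(x)=|\kappa_{\xi_S}(x)\kappa_{\xi_S'}(x+h)|$. By Cauchy--Schwarz and Lemma~\ref{lem:shiu}, the terms in which $m$ or $m+h$ has valuation greater than $R$ at some $\p\in S$ have a limit superior tending to $0$ as $R\to\infty$. After removing them, both $\Phi(x)$ and $\Phi(x-h)$ lie in $C_c^\infty(K_S^\times)$. Cauchy--Schwarz with weight $\Phi$, and Lemma~\ref{lem:shiu} for $\Pi$ and $\Pi'$, now give
\[
\limsup_n\E_n|\kappa_\xi(m)\kappa_{\xi'}(m+h)|\ll\prod_{\p\in S}(I_\p I_\p')^{-1/2}\int_{K_\p}|\kappa_{\xi_\p}(x)\kappa_{\xi_\p'}(x+h)|\,dx.
\]
For almost all $\p$, the integral is $1+(|a(\p)|+|a'(\p)|-2)/|\p|+O(|\p|^{-2})$, and $I_\p=1+(|a(\p)|^2-1)/|\p|+O(|\p|^{-2})$. The factor at $\p$ is therefore
\[
1-\frac{(1-|a(\p)|)^2+(1-|a'(\p)|)^2}{2|\p|}+O(|\p|^{-2}).
\]
By (c), the product tends to $0$ as $S$ grows.
\end{proof}

If $\Omega$ is compact and open and avoids the pole of $\gamma$, the two lemmas give
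\begin{equation}\label{eq:local}
\limsup_n\int_\Omega|(F^\xi|\gamma)_n|^2dx\ll\vol(\Omega)\|\xi\|^2.
\end{equation}
In particular, a relation $\approx$ between sequences of this form implies convergence in $L^2$ on every compact set avoiding the poles.

\subsection{The functional equations}
Let
\[
\NN=\{\xi\in\Pi_f:F^{w\xi}|w\approx F^\xi\}.
\]
This subspace is stable under $T(K)$ by \eqref{eq:borel}. By \eqref{eq:local} and the identity $\|w\xi\|=\|\xi\|$, it is closed in $\Pi_f$ for the norm \eqref{eq:norm}.

\begin{lemma}\label{lem:FE}
We have $t(y)\xi^0\in\NN$ for all $y\in\A_f^\times$. For a cuspidal automorphic representation in place of $\Pi$, the relation $F^{w\xi}|w\approx F^\xi$ holds for every vector $\xi$.
\end{lemma}
\begin{proof}
Choose $W_\infty$ in the Whittaker model of $\Pi_\infty$ such that $y\mapsto W_\infty(t(y))$ is the indicator of $\OO_\infty^\times$. It is fixed by $t(\OO_\infty^\times)$. Put
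\[
U_\xi(g)=\sum_{m\in K^\times}W_\infty(t(m)g_\infty)W_\xi(t(m)g_f),\qquad g_n(x)=u(x)t(\varpi^n)\in G(K_\infty).
\]
Then $U_\xi(g_n(x))=F_n^\xi(x)$. In $G(K_\infty)$ we have $wg_n(x)=x\,u(-1/x)t(\varpi^n/x^2)\bar u(\varpi^n/x)$. So, with $w\in G(K)$ embedded diagonally, $U_\xi(wg_n(x))=(F^{w\xi}|w)_n(x)$ for $x$ in a compact subset of $K_\infty^\times$ and $n$ large. In the cuspidal case $U_\xi$ is left $G(K)$-invariant, and the second claim follows.

For the first, we follow the proof of \cite[Theorem~11.3]{JL}. Consider $U_{\xi^0}(t(\tau)g_n(1))$ and $U_{\xi^0}(wt(\tau)g_n(1))$ as functions of $\tau\in\A^\times/K^\times$. Their Mellin transforms against $\chi|\cdot|^{s-1/2}$ converge in opposite half-planes and are products of local zeta integrals. Both vanish if $\chi$ is ramified at a finite place. The factor at $\infty$ of the first is the Gauss sum
\[
\int_{|\tau|=q_\infty^n}\psi_\infty(\tau)\chi_\infty(\tau)|\tau|^{s-1/2}d^\times\tau.
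\]
For $n\geq2$ it vanishes unless $\chi_\infty$ has conductor exponent $n$. By the local functional equation, so does the factor at $\infty$ of the second. For large $n$ our hypothesis covers all remaining $\chi$, and shows that the two transforms are the same Laurent polynomial in $q^{-s}$. Hence the two functions agree. Now take $\tau=(x,y)$ and note that $t(x)g_n(1)=u(x)t(x\varpi^n)$.
\end{proof}

\subsection{Averaging over primes}
\begin{lemma}\label{lem:TK}
There is an open subgroup $H\subset\A_f^\times$ such that $t(H)\NN\subset\NN$.
\end{lemma}
\begin{proof}
An open subgroup $H\supset K^\times$ of $\A_f^\times$ has finite index. Call it \emph{large} if
\[
\sum_{\varpi_\p\notin H}|a(\p)|^2/|\p|<\infty.
\]
By (b), the bound $|a(\p)|\leq2$ and Dirichlet's theorem, a large subgroup has index at most $4$. The intersection of two large subgroups is large. So there is a smallest one, which we call $H$.

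Let $\xi\in\NN$ and $Y=\{y:t(y)\xi\in\NN\}$. Then $1\in Y$, and $Y$ is a union of cosets of an open subgroup $H_0\supset K^\times$. Call a coset $C$ of $H_0$ \emph{heavy} if $\sum_{\varpi_\p\in C}|a(\p)|^2/|\p|=\infty$. The heavy cosets generate a large subgroup. It therefore suffices to show that $YC^{-1}\subset Y$ for heavy $C$.

Let $y\in YC^{-1}$ and $\xi_1=t(y)\xi$, so that $t(\varpi_\p)\xi_1\in\NN$ when $\varpi_\p\in C$. For almost all $\p$ the component of $\xi_1$ at $\p$ is spherical. Decomposing in that tensor factor gives
\[
t(\varpi_\p)\xi_1=c_\p\xi_1+\zeta_\p,\qquad c_\p=\frac{a(\p)|\p|^{1/2}}{|\p|+1},
\]
where the $\zeta_\p$ are mutually orthogonal and $\|\zeta_\p\|\leq\|\xi\|$. Sum over a finite set of such primes with $\varpi_\p\in C$, and put $L=\sum|c_\p|^2$. Then
\[
\Big\|\xi_1-L^{-1}\sum\overline{c_\p}\,t(\varpi_\p)\xi_1\Big\|\leq L^{-1/2}\|\xi\|.
\]
We can make $L$ arbitrarily large, and $\NN$ is closed. Hence $\xi_1\in\NN$.
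\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymptotic}}
\begin{proof}
Choose $\m$ with the stated divisibility, and such that $H$ contains all units of $\widehat\OO$ congruent to $1$ modulo $\m$. Let $\xi=t(y)\xi^0$, which is fixed by $\Gamma_y$, and let $\gamma=\sm\alpha\beta cd\in\Gamma_y$. By \eqref{eq:borel} we may assume that $c\neq0$. Then $\gamma=u(\alpha/c)wb$ with $b=\sm c00{1/c}u(d/c)$. Since $u(-\alpha/c)\xi=wb\xi$, equation \eqref{eq:borel} gives $F^\xi|\gamma=F^{wb\xi}|wb$ and $F^\xi=F^{b\xi}|b$. As $\NN$ is stable under $T(K)$, we obtain
\begin{equation}\label{eq:criterion}
F^\xi|\gamma\approx F^\xi\iff u(d/c)\xi\in\NN.
\end{equation}

The matrix $\bar u(c)$ also lies in $\Gamma_y$. We have $w\bar u(c)=u(-c)w$, so $u(-c)$ fixes $w\xi$. By Lemma~\ref{lem:FE},
\[
F^\xi|\bar u(c)\approx F^{w\xi}|u(-c)w=F^{w\xi}|w\approx F^\xi.
\]
Thus $u(1/c)\xi\in\NN$, by \eqref{eq:criterion}. Define $\upsilon\in\widehat\OO^\times$ by $\upsilon_\p=d$ for $\p\mid c\fy$ and $\upsilon_\p=1$ otherwise. Then $\upsilon\in H$ and $(\upsilon-d)/c\in y\widehat\OO$. Lemma~\ref{lem:TK} gives
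\[
u(d/c)\xi=u(\upsilon/c)\xi=t(\upsilon)u(1/c)\xi\in\NN,
\]
and \eqref{eq:criterion} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Fix $\m$ as in Theorem~\ref{thm:asymptotic}. In Sections~\ref{sec:poincare}--\ref{sec:single}, all ideals $\fb$ and $\p$ are prime to $\m$.

Given a unitary id\`ele class character $\omega'$ unramified outside $\m\infty$, consider the multiplicative functions $\lambda$ with
\[
\sum_{e\geq0}\lambda(\p^e)X^e=(1-\lambda(\p)X+\omega'(\p)X^2)^{-1},\qquad\lambda(\p)\in\omega'(\p)^{1/2}[-2,2].
\]
They form a product of intervals. Under the product of the Sato--Tate measures, the functions $\lambda\mapsto\lambda(\fb)$ are orthonormal. A \emph{polynomial of degree at most $D$} is a function
\[
Q(\lambda)=\sum_{\deg\fb\leq D}b(\fb)\overline{\lambda(\fb)},
\]
and $\|Q\|^2=\sum|b(\fb)|^2$ is its Sato--Tate mean square. By the Hecke relations, degrees are subadditive under multiplication. Put
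\[
A_n(\lambda)=q^{-n/2}\sum_{\deg\fb=n}a(\fb)\overline{\lambda(\fb)}.
\]

\subsection{Poincar\'e series}\label{sec:poincare}
\begin{proposition}\label{prop:measure}
There are constants $c_0,C_0>0$ with the following property. For each $k\geq1$, and each $n$ in an unbounded set of positive integers with bounded gaps, there are a character $\omega'$ and a measure $\nu$ on the corresponding functions $\lambda$ such that
\begin{gather}
\int|Q|^2d\nu\leq C_0(q^{-k}+q^{D-n})\|Q\|^2\quad\text{for all $Q$ of degree at most $D$},\label{eq:sieve}\\
\int|A_n|^2d\nu\geq c_0.\label{eq:extremal}
\end{gather}
Each $\lambda$ in the support of $\nu$ belongs to a unitary cuspidal representation, or to an isobaric sum of two unitary characters, with central character $\omega'$. This representation is unramified outside $\m\infty$ and has conductor of degree at most $C_0n$.
\end{proposition}
\begin{proof}
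Implied constants here are independent of $k$. Fix $r\geq1$ such that $\omega_\infty$ is trivial on $1+\varpi^r\OO_\infty$, and let $\ell$ be large in terms of $k$. Put
\[
J_\infty=\left\{\sm\alpha\beta cd\in G(\OO_\infty):c\in\varpi^{\ell-k}\OO_\infty,\ d\in1+\varpi^r\OO_\infty\right\},\qquad J=\varpi^\Z J_\infty\times J_f,
\]
where $\varpi^\Z$ is central. For $y\in\A_f^\times$ with $\partial y$ integral, define $f_y$ on $G(\A)$ by
\[
f_y(u(x)t(y)j)=|y|^{1/2}\psi(x)\qquad(x\in\A,\ j\in J),
\]
and by $0$ elsewhere. Normalise the Haar measure so that these functions have norm $1$ on $N(K)\backslash G(\A)/\varpi^\Z$. Put $Pf(g)=\sum_{\gamma\in N(K)\backslash G(K)}f(\gamma g)$. Then $Pf_y\in L^2(G(K)\backslash G(\A)/J)$.

Let $T_\fb$ be the unitarily normalised Hecke operators, and let $R_\p$ be translation by the central element $\varpi_\p$. The usual coset representatives give $T_\p f_y=f_{y/\varpi_\p}+R_\p f_{y\varpi_\p}$, where the first term is omitted if $\ord_\p y=0$. Also $T_\p^*=R_\p^{-1}T_\p$. So, if $y$ equals $1$ away from $\m$, the Hecke recursion gives
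\begin{equation}\label{eq:hecke}
f_{y\fb}=T_\fb^*f_y.
\end{equation}

\emph{An upper bound.} For such $y$, let $e=\deg(\partial y)$ and $f=\sum_{\deg\fb\leq D}b(\fb)f_{y\fb}$. We claim that
\begin{equation}\label{eq:upper}
\|Pf\|^2\ll(1+q^{D+e}q_\infty^{k-\ell})\sum|b(\fb)|^2.
\end{equation}
Put $f^T(g)=\sum_{\tau\in T(K)}f(\tau g)$. A non-central translate of $f$ is orthogonal to $f$, by integration over $N(K)\backslash N(\A)$. A non-trivial central translate has disjoint support, since $\m\neq\OO$. So $f^T$ has squared norm $\sum|b(\fb)|^2$ on $B(K)\backslash G(\A)/\varpi^\Z$. By Cauchy--Schwarz, it suffices to bound the number of $\gamma\in B(K)\backslash G(K)$ with $\gamma g$ in the support of $f^T$.

We may assume that $g=u(x)t(y_1)$, and choose representatives with $\gamma g\in N(\A)t(y_2)J$, where $|y_1|,|y_2|\gg q^{-D-e}$. The bottom row $(c,d)$ of $\gamma$ then satisfies
\[
(cy_1,cx+d)\in\varpi^{-i}(0,1)(J_\infty\times J_f),\qquad q_\infty^{2i}=|y_1/y_2|\ll|y_1|q^{D+e},
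\]
for some $i\in\Z$. By Riemann--Roch there are $O(q_\infty^{i+k-\ell}/|y_1|)$ choices of $c\neq0$, and then $O(1+q_\infty^i)$ choices of $d$. Summing over $i$, and adding the coset with $c=0$, proves \eqref{eq:upper}.

\emph{A lower bound.} Let $y$ run over fixed id\`eles such that $\partial y$ represents the divisor classes of degree zero. By Lemma~\ref{lem:mean}, one of the vectors $\xi=t(y)\xi^0$ has $\E_\ell|\kappa_\xi|^2\gg1$. Put
\[
\Phi(g)=\sum_{|m|_\infty=q_\infty^\ell}a(\partial my)f_{my}(t(m)g),
\]
where $my$ is regarded as a finite id\`ele. The function $\Phi$ is supported on $N(\A)t(y\varpi^\ell)J$, which has volume $\asymp q_\infty^\ell$ modulo $N(K)\varpi^\Z$. At $g=u(x)t(y\varpi^\ell)$ with $x\in K_\infty$, it equals $F_\ell^\xi(x)$.

For such $g$, the point $\gamma g$ lies in $N(\A)t(y\varpi^\ell)J$ exactly when $\gamma\in N(K)\Gamma_y$, $|c|_\infty\leq q_\infty^k$ and $cx+d\in1+\varpi^r\OO_\infty$. For $\gamma\in\Gamma_y$ we then have $\Phi(\gamma g)=(F^\xi|\gamma)_\ell(x)$. Let $\Omega$ be a compact open fundamental domain for $K_\infty/\fy$, and let $\Omega_\gamma$ be its subset where $cx+d\in1+\varpi^r\OO_\infty$. Unfolding gives
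\[
\|P\Phi\|^2\asymp q_\infty^\ell\sum_{\substack{\gamma\in u(\fy)\backslash\Gamma_y\\|c|_\infty\leq q_\infty^k}}\int_{\Omega_\gamma}(F^\xi|\gamma)_\ell\,\overline{F_\ell^\xi}\,dx.
\]
Only finitely many $\Omega_\gamma$ in this sum are non-empty, and they do not depend on $\ell$. By Theorem~\ref{thm:asymptotic} and Lemma~\ref{lem:uniform}, each integral is $\vol(\Omega_\gamma)\E_\ell|\kappa_\xi|^2+o(1)$.

Fix $c\neq0$ in $\m\fy^{-1}$ and put $\fc=c\fy$. Every $d\in1+\m$ prime to $\fc$ occurs, so the corresponding volumes add up to
\[
\frac{\varphi(\fc)}{\varphi(\m)}\cdot\frac{q_\infty^{-r}}{|c|_\infty}\asymp\frac{\varphi(\fc)}{|\fc|}.
\]
The reciprocal $|\fc|/\varphi(\fc)=\sum_{\mathfrak e\mid\fc}\mu^2(\mathfrak e)/\varphi(\mathfrak e)$ has bounded average over $c$. Hence the total volume, including the term $c=0$, is $\gg q_\infty^k$. We conclude that
\begin{equation}\label{eq:lower}
\|P\Phi\|^2\gg q_\infty^{\ell+k}.
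\end{equation}

\emph{The measure.} We have $P\Phi=\sum_ma(\partial my)Pf_{my}$. Modulo units congruent to $1$ modulo $\m$, write $my=y'\fb$ with $y'$ equal to $1$ away from $\m$. For fixed $y'$, with $e=\deg(\partial y')$, the ideal $\fb$ runs over the ideals of degree $n=\ell\delta-e$ in a ray class modulo $\m$. By \eqref{eq:upper}, these terms have total norm
\[
\ll|a(\partial y')|q^{-e/2}q_\infty^{(\ell+k)/2}.
\]
The sum of $|a(\partial y')|q^{-e/2}$ over $y'$ converges. So, by \eqref{eq:lower}, some $y'$ in a fixed finite set contributes norm $\gg q_\infty^{(\ell+k)/2}$. We detect the ray class by characters and decompose under the centre, which acts through a finite group of bounded order. By \eqref{eq:hecke}, we obtain a ray class character $\chi$ and a component $P'$ of $Pf_{y'}$, with a central character, such that
\[
\Big\|\sum_{\deg\fb=n}a(\fb)\overline{\chi(\fb)}T_\fb^*P'\Big\|^2\gg q_\infty^kq^n.
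\]

Take the spectral measure of $P'$ for the commuting normal operators $\chi(\p)T_\p$, and let $\nu$ be $q_\infty^{-k}$ times this measure. The last display is \eqref{eq:extremal}, and \eqref{eq:upper} gives \eqref{eq:sieve}. As $\psi$ is non-trivial, $P'$ is orthogonal to the one-dimensional representations. The spectral decomposition \cite{MW} therefore gives the description of the support. The conductors have degree $O(n)$ because $J$ contains the principal congruence subgroup of level $\m\infty^\ell$. Finally, $\ell$ was any large integer and $e$ is bounded, so the values of $n$ have bounded gaps.
\end{proof}

\subsection{Reduction to a small set}
The next lemma follows the scheme of \cite{MR}, with \eqref{eq:sieve} in place of the mean value theorem for Dirichlet polynomials.

\begin{lemma}\label{lem:MR}
Let $0<\eta<1/10$. For a suitable $k$ and all large $n$ in Proposition~\ref{prop:measure}, there is a set $\mathcal E$ with
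\[
\nu(\mathcal E)\leq q^{-(1-3\eta)n},\qquad\int_{\lambda\notin\mathcal E}|A_n|^2d\nu\leq c_0/4.
\]
\end{lemma}
\begin{proof}
Let $M$ be a large integer depending on $\eta$, and take $k=M^2$. Let $R$ be least with $M^{R^2}\geq(\log n)^2$. For $1\leq i\leq R$, put
\[
\mathcal I_i=[M^{i^2},M^{i^2+i}],\qquad\eta_i=\eta(1-2^{-i}),\qquad Z_j=q^{-j/2}\sum_{\deg\p=j}a(\p)\overline{\lambda(\p)}.
\]
For large $n$ these intervals lie below $(\log n)^3$. Let $\mathcal G_i$ be the set where $|Z_j|\leq q^{(1/2-\eta_i)j}$ for all $j\in\mathcal I_i$, let $\mathcal G_0=\emptyset$, and let $\mathcal E$ be the complement of $\mathcal G_R$. Apply \eqref{eq:sieve} to $Z_j^\ell$ with $\ell=\lfloor n/j\rfloor$. By Lemma~\ref{lem:moments} in the appendix,
\[
\nu(\mathcal E)\ll\sum_{j\in\mathcal I_R}q^{-(1-2\eta)j\ell}(C\ell)^\ell\leq q^{-(1-2\eta)n+o(n)}.
\]

Now fix $i$, and sort the ideals $\fb$ by the least $j\in\mathcal I_i$ which is the degree of a prime factor. This gives
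\[
A_n=\sum_{j\in\mathcal I_i}Z_jB_j+E_i,
\]
where $B_j$ is the part of $A_{n-j}$ over ideals with no prime factor of degree in $[M^{i^2},j]$. An ideal occurring in $E_i$ has either no prime factor of degree in $\mathcal I_i$, or at least two, counted with multiplicity, of the same degree $j\in\mathcal I_i$. By Lemma~\ref{lem:mean} and (b), $\|B_j\|\ll1$ and
\[
\int|E_i|^2d\nu\ll\|E_i\|^2\ll M^{-i}+\sum_{j\in\mathcal I_i}j^{-2}\ll M^{-i}.
\]
We claim that, for $j\in\mathcal I_i$,
\begin{equation}\label{eq:step}
\int_{\mathcal G_i\setminus\mathcal G_{i-1}}|Z_jB_j|^2d\nu\ll q^{-2^{-i}\eta j}.
\end{equation}
For $i=1$, the integral is $\ll q^{(1-\eta)j}(q^{-k}+q^{-j})$ by \eqref{eq:sieve}, which suffices since $j\leq k$.

For $i\geq2$, each point outside $\mathcal G_{i-1}$ has $|Z_h|>q^{(1/2-\eta_{i-1})h}$ for some $h\in\mathcal I_{i-1}$. Put $\ell=\lceil j/h\rceil$, so that $Z_h^\ell B_j$ has degree at most $n+h\ell-j$. By \eqref{eq:sieve} and Lemma~\ref{lem:moments}, a given $h$ contributes at most
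\[
q^{(1-2\eta_i)j-(1-2\eta_{i-1})h\ell}\int|Z_h^\ell B_j|^2d\nu\ll q^{-2\eta_ij+2\eta_{i-1}h\ell}(C\ell)^\ell\leq q^{-2^{1-i}\eta j+h}(C\ell)^\ell.
\]
Here $h\leq jM^{-i}$ and $\ell\log(C\ell)\ll jiM^{-(i-1)^2}\log M$. For large $M$ both are small compared with $2^{-i}\eta j$, uniformly in $i\geq2$. Summing over $h$ proves \eqref{eq:step}. It follows that
\[
\int_{\mathcal G_R}|A_n|^2d\nu\ll\sum_{i\geq1}\Big(M^{-i}+\Big(\sum_{j\geq M^{i^2}}q^{-2^{-i-1}\eta j}\Big)^2\Big),
\]
which tends to $0$ as $M\to\infty$.
\end{proof}

\subsection{Reduction to one cusp form}\label{sec:single}
We partition the support of $\nu$ into finitely many \emph{families}. Two points lie in the same family if their cuspidal constituents agree, each up to a twist by some $z^{\deg}$. Since the central character is fixed, distinct families have no constituent in common, even up to such a twist.

Put $j_0=(\log n)^2$. For a family $\FF$ and $j\geq j_0$, let $V_j(\FF)$ be the space of functions on the primes of degree $j$ spanned by the constituents of $\FF$. It has dimension at most $2$ and contains the restriction of every $\lambda\in\FF$. Let $s_j(\FF)$ be the norm of the orthogonal projection of $a$ to $V_j(\FF)$.

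By \eqref{eq:RH}, inequivalent constituents have inner product $O(nq^{-j/2})$. Each constituent either vanishes in degree $j$ or has squared norm $1+o(1)$ or $2+o(1)$. Since $\|a\|_j=1+o(1)$, for large $n$ any $r$ distinct families satisfy
\begin{equation}\label{eq:bessel}
\sum_\FF s_j(\FF)^2\leq2\qquad(j\geq j_0,\ r\leq q^{j/4}).
\end{equation}
We also have
\begin{equation}\label{eq:familymass}
\nu(\FF)\ll nq^{-n}.
\end{equation}
To see this, let $\sigma$ be a constituent and $Q_j(\lambda)=\langle\sigma,\lambda\rangle_j$. For $j=n,2n$, inequality \eqref{eq:sieve} gives $\int|Q_j|^2d\nu\ll nq^{-n}$. On $\FF$, equation \eqref{eq:RH} shows that $Q_j$ is $z_1^j+o(1)$ or $z_1^j+z_2^j+o(1)$, with $|z_1|=|z_2|=1$. Now use $\max(|1+z|,|1+z^2|)\geq1$ for $|z|=1$.

\begin{lemma}\label{lem:family}
For a suitable $k$ and all large $n$ in Proposition~\ref{prop:measure}, some family $\FF$ satisfies $\int_\FF|A_n|^2d\nu\geq c_0/4000$.
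\end{lemma}
\begin{proof}
Write $A_n=A'+A''$, where $A'$ is the sum over ideals with at least two prime factors of degree greater than $\varepsilon n$, counted with multiplicity. Apply Lemma~\ref{lem:mean} to $|a|^2$, weighted by $\frac12$ for each such factor. This gives $\|A''\|^2\ll\varepsilon^{1/2}$. Fix $\varepsilon<1$ so that $\int|A''|^2d\nu\leq c_0/10$; this choice is independent of $k$. Then take $k$ and $\mathcal E$ from Lemma~\ref{lem:MR} with $\eta=\varepsilon/10$.

Put $c_j=\langle a,\lambda\rangle_j$ and $g(X)=\sum_{\varepsilon n<j\leq n}c_jX^j/j$. By \eqref{eq:euler}, $q^{-n/2}A'(\lambda)$ is the coefficient of $X^n$ in a product of two series. The first has norm $\ll\exp(\sum_{j\leq\varepsilon n}|c_j|/j)$, and the second is $e^g-1-g+O_\varepsilon(q^{-\varepsilon n})$. Now $e^g-1-g$ is $g^2$ times a series of norm $O_\varepsilon(1)$, and the coefficients of $g^2$ are bounded by $\sum_{\varepsilon n<j\leq n}|c_j/j|^2$.

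For $\lambda\in\FF$ and $j\geq j_0$ we have $|c_j|\leq3s_j(\FF)$. Order the families $\FF_1,\FF_2,\dots$ by decreasing $\sum_{\varepsilon n<j\leq n}s_j(\FF)^2$, and put $r_1=\lfloor q^{\varepsilon n/4}\rfloor$. By \eqref{eq:bessel}, this sum is at most $2n/\min(r,r_1)$ for $\FF_r$. Therefore
\begin{equation}\label{eq:pointwise}
|A'(\lambda)|\ll_\varepsilon\frac{q^{n/2}}{n\min(r,r_1)}\exp\Big(\sum_{j\leq n}\frac{|c_j|}j\Big)\qquad(\lambda\in\FF_r).
\end{equation}

The exponential is always $O(n^4)$. So the families with $r>r_1$ contribute $O(n^6q^{3\eta n-\varepsilon n/2})=o(1)$ to $\int_{\mathcal E}|A'|^2d\nu$. By \eqref{eq:familymass}, those with $n^8<r\leq r_1$ contribute $O(n^7\sum_{r>n^8}r^{-2})=o(1)$.

Call $\FF_r$ \emph{close} if $r\leq n^8$ and $\sum_{j_0\leq j\leq n}s_j(\FF_r)^2/j>10^{-3}\log n$. By \eqref{eq:bessel}, at most $2000$ families are close. On the others with $r\leq n^8$, Cauchy--Schwarz gives
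\[
\sum_{j\leq n}|c_j|/j\leq3\cdot10^{-3/2}\log n+O(\log\log n)\leq\tfrac1{10}\log n.
\]
By \eqref{eq:familymass} and \eqref{eq:pointwise}, they contribute $O(n^{-4/5})$. In view of \eqref{eq:extremal}, the integral of $|A_n|^2$ over the close families is at least $c_0-c_0/4-2c_0/10-o(1)\geq c_0/2$.
\end{proof}

\begin{proposition}\label{prop:correlation}
There is a unitary cuspidal representation $\pi\not\cong\pi\otimes(-1)^{\deg}$, unramified outside $\m\infty$, whose coefficients $\lambda_\pi$ satisfy
\[
\Big|\sum_{\deg\fb=n,\ (\fb,\m)=1}a(\fb)\overline{\lambda_\pi(\fb)}\Big|\gg q^n
\]
for infinitely many $n$.
\end{proposition}
\begin{proof}
Let $\FF$ be given by Lemma~\ref{lem:family}. Define a multiplicative function $b$ as follows. It agrees with $a$ on powers of primes of degree less than $j_0$. On primes of degree $j\geq j_0$ it is the projection of $a$ to $V_j(\FF)$, and it vanishes on their higher powers. Then $b(\p)\ll1$.

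Define $A_n^b$ like $A_n$, with $b$ in place of $a$. For $\lambda\in\FF$ we have $\langle b,\lambda\rangle_j=\langle a,\lambda\rangle_j$ for every $j$. So \eqref{eq:euler} gives $A_n-A_n^b\ll q^{n/2-j_0}n^4$ on $\FF$, which is negligible by \eqref{eq:familymass}. From \eqref{eq:sieve}, Lemma~\ref{lem:mean} and (b), we obtain
\[
1\ll\int|A_n^b|^2d\nu\ll\|A_n^b\|^2\ll\frac1n\exp\Big(\sum_{j\leq n}\frac{\|b\|_j^2}j\Big)\ll\exp\Big(-\sum_{j_0\leq j\leq n}\frac{\|a-b\|_j^2}j\Big).
\]
In other words,
\begin{equation}\label{eq:distance}
\sum_{j_0\leq j\leq n}\|a-b\|_j^2/j\ll1.
\end{equation}

If $\FF$ is not cuspidal, then $V_j(\FF)$ is spanned by at most two almost orthonormal functions of modulus $1$. Hence $|b(\p)|\leq\sqrt2+o(1)$ for $\deg\p\geq j_0$. As $\sqrt2<3/2$, this contradicts (c) and \eqref{eq:distance} for large $n$. So $\FF$ consists of twists of a cuspidal representation $\pi_n$ of $\GL_2(\A)$. Moreover $\pi_n\not\cong\pi_n\otimes(-1)^{\deg}$, since otherwise $b$ would vanish on primes of odd degree $j\geq j_0$.

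Let $n<n'$ be consecutive members of our set of integers. By \eqref{eq:distance}, there is $j\in[\sqrt n,n]$ at which $a$ is within $o(1)$ of a multiple of $\pi_n$ and of a multiple of $\pi_{n'}$. Then $|\langle\pi_n,\pi_{n'}\rangle_j|=1+o(1)$. By \eqref{eq:RH}, $\pi_{n'}$ is a twist of $\pi_n$ by some $z^{\deg}$ once $n$ is large. We may therefore take $\pi_n=\pi$ independent of $n$.

The representation $\pi$ satisfies (a) and (b), by \eqref{eq:RH}. By Lemma~\ref{lem:mean}, the polynomial $Q=q^{-n/2}\sum_{\deg\fb=n}\lambda_\pi(\fb)\overline{\lambda(\fb)}$ has $\|Q\|\asymp1$, and $|Q|\asymp q^{n/2}$ on $\FF$. So \eqref{eq:sieve} gives $\nu(\FF)\ll q^{-n}$. As $|A_n|$ is constant on $\FF$, Lemma~\ref{lem:family} shows that it is $\gg q^{n/2}$ there. This is the claim.
\end{proof}

\subsection{The local factors}
It remains to pass from a correlation to an equality of Euler factors. We do this by comparing the functional equations of $\Pi$ and $\pi$.

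\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega_\pi$ be the central character of $\pi$, and put $\theta=\omega\overline{\omega_\pi}$. For $\xi\in\Pi_f$ put $\widetilde\kappa_\xi=\omega^{-1}\kappa_{w\xi}$, and define $\widetilde\kappa_{\xi'}$ similarly for $\xi'\in\pi_f$. Then
\begin{equation}\label{eq:dual}
\widetilde\kappa_{t(y)\xi}(x)=|y|^{-1/2}\widetilde\kappa_\xi(x/y).
\end{equation}
For $D\in\Z$, set
\[
\beta_D(\xi,\xi')=q^{-D}\int_{x\in\A_f^\times,\ |x|=q^{-D}}\kappa_\xi(x)\overline{\kappa_{\xi'}(x)}\,d^\times x,
\]
and define $\widetilde\beta_D$ in the same way using $\widetilde\kappa$. These sequences are bounded, by Cauchy--Schwarz and Lemma~\ref{lem:mean}. Let $\xi^1\in\pi_f$ be spherical away from $\m$, with local function the indicator of $\partial_\p^{-1}\OO_\p^\times$ at each $\p\mid\m$. Proposition~\ref{prop:correlation} says that $\beta_D(\xi^0,\xi^1)\not\to0$ as $D\to\infty$.

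Let $\xi\in t(\A_f^\times)\xi^0$ and $\xi'\in\pi_f$. Integrate $F_n^\xi\overline{F_n^{\xi'}}$ over a small neighbourhood of $x\in\OO_\infty^\times$. Lemmas~\ref{lem:uniform} and~\ref{lem:FE} give
\begin{equation}\label{eq:compare}
\E_n(\kappa_\xi\overline{\kappa_{\xi'}})=\theta_\infty(x)\,\E_n(\kappa_{w\xi}\overline{\kappa_{w\xi'}})+o(1).
\end{equation}
Replace $\xi,\xi'$ by $t(y)\xi,t(y)\xi'$, and integrate over the compact set
\[
\{y\in\A_f^\times:|y|=q^{-e}\}/\{m\in K^\times:|m|_\infty=1\}.
\]
The integral is a finite sum, and the left-hand side becomes $\beta_{n\delta+e}(\xi,\xi')$. So the left-hand side of \eqref{eq:compare} does not always tend to $0$, and hence $\theta_\infty$ is unramified. Put $z=\theta_\infty(\varpi)$. The finite part of $\theta$ takes the value $z^n$ at each $m\in K$ with $|m|_\infty=q_\infty^n$. Using \eqref{eq:dual}, we obtain, for each fixed $e\in\Z$,
\begin{equation}\label{eq:reflection}
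\beta_{n\delta+e}(\xi,\xi')=z^n\widetilde\beta_{n\delta-e}(\xi,\xi')+o(1).
\end{equation}
Comparing $(n,e)$ with $(n+1,e+\delta)$ shows that $\beta_{D+2\delta}=z\beta_D+o(1)$.

Choose a non-principal ultrafilter $\mathcal U$ such that the function $e\mapsto\lim_{n\to\mathcal U}\beta_{n\delta+e}(\xi^0,\xi^1)$ is not identically zero. This function is a linear combination of the functions $\rho^e$ with $\rho^{2\delta}=z$. Fix a $\rho=q^{i\tau}$ that occurs, and a translation invariant mean $\mathcal M_e$ on $\Z$. For a bounded sequence $(x_D)$, put
\[
\Lambda(x)=\mathcal M_e\Big(\rho^{-e}\lim_{n\to\mathcal U}x_{n\delta+e}\Big),\qquad\widetilde\Lambda(x)=\mathcal M_e\Big(\rho^{-e}\lim_{n\to\mathcal U}z^nx_{n\delta-e}\Big).
\]
Replacing $x_D$ by $x_{D-h}$ multiplies these bounded functionals by $\rho^{-h}$ and $\rho^h$ respectively. By \eqref{eq:reflection}, $\Lambda(\beta)=\widetilde\Lambda(\widetilde\beta)$, and this is non-zero for the pair $(\xi^0,\xi^1)$.

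Now let $\p$ be any finite place. Take $\xi=t(y)\xi^0$ with $y\in K_\p^\times$, and let $\xi'$ be obtained from $\xi^1$ by an arbitrary change at $\p$. Then $\beta$ is the convolution of a summable sequence coming from $\p$ with a fixed bounded sequence coming from the other primes, and the same holds for $\widetilde\beta$. Write $W=|\cdot|^{1/2}\kappa_{\xi_\p^0}$ and $W'=|\cdot|^{1/2}\kappa_{\xi_\p'}$, and define $\widetilde W,\widetilde W'$ likewise. We find constants $c\neq0$ and $\tilde c$, independent of $y$ and $\xi_\p'$, such that
\[
c\int_{K_\p^\times}W(xy)\overline{W'(x)}|x|^{i\tau}d^\times x=\tilde c\int_{K_\p^\times}\widetilde W(x/y)\overline{\widetilde W'(x)}|x|^{-i\tau}d^\times x.
\]
Integrate against $|y|^sd^\times y$ with $s$ purely imaginary. By temperedness everything converges absolutely, and each side factors into two local zeta integrals. The local functional equation \cite[Theorem~2.18]{JL} shows that
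\[
\gamma(\tfrac12+s,\Pi_\p,\psi_\p)\,\overline{\gamma(\tfrac12+s-i\tau,\pi_\p,\psi_\p)}
\]
is constant. Both factors have modulus $1$. The number $\tau$ does not depend on $\p$, so we may replace $\pi$ by $\pi\otimes|\det|^{-i\tau}$. Then the $\gamma$-factors of $\Pi_\p$ and $\pi_\p$ are proportional for every $\p$.

The $L$-factor of a tempered representation has all its poles in $\operatorname{Re}s\leq0$. They are therefore exactly the zeros of the $\gamma$-factor, and so $L(s,\Pi_\p)=L(s,\pi_\p)$. If $\Pi_\p$ is unramified, this factor has degree $2$, which forces $\pi_\p\cong\Pi_\p$.
\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}
Let $\Pi$ be as in Theorem~\ref{thm:main}. The representation $\pi$ constructed above is not isomorphic to $\pi\otimes(-1)^{\deg}$. For $\chi$ unramified outside $\infty$, we have
\[
L_{\mathrm{fin}}(s,\Pi\otimes\chi)=L(s,\pi\otimes\chi)L(s,\pi_\infty\otimes\chi_\infty)^{-1}.
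\]
Both factors on the right are polynomials. The zeros of the first lie on the critical line \cite[Th\'eor\`eme~VI.10]{Laf}, and those of the second lie in $\operatorname{Re}s\leq0$.

Conversely, let $\pi\not\cong\pi\otimes(-1)^{\deg}$ be unitary and cuspidal, and take $\Pi=\pi$. Its twists are nice by \cite{JL}, condition (a) holds by \cite{Laf}, and (b) follows from \eqref{eq:RH}. To prove (c), let $V$ be the corresponding two-dimensional representation of the Weil group. At an unramified prime, the trace of Frobenius on $(V\otimes V^\vee)^{\otimes6}$ is $|a(\p)|^{12}$. The trivial representation occurs there at least as often as it does for $\GL(V)$, that is, at least $\frac17\binom{12}{6}=132$ times. By \cite{Del},
\[
\sum_{\deg\p\leq n}|a(\p)|^{12}|\p|^{-1}\geq132\log n+O(1).
\]
Since $(3/2)^{12}<130$ and $|a(\p)|\leq2$, condition (c) follows.\qed

\appendix
\section{Moments}
We prove the moment estimates used in Lemma~\ref{lem:MR}, in the notation introduced there.

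\begin{lemma}\label{lem:moments}
There is a constant $C$, independent of $M$, such that
\[
\|Z_h^\ell\|^2\leq(C\ell)^\ell,\qquad\|Z_h^\ell B_j\|^2\leq(C\ell)^\ell
\]
for all $\ell\geq1$. In the second estimate, $j\in\mathcal I_i$ and $4\leq h<M^{i^2}$.
\end{lemma}
\begin{proof}
Under the Sato--Tate measure, $Z_h$ is a sum of $O(q^h)$ independent variables of mean zero, each bounded by $4q^{-h/2}$. Hoeffding's inequality gives the first estimate.

For the second, write $B_j=\sum_{e\geq0}Y_eB_{j,e}$. Here $Y_e$ is the part of $A_{eh}$ over products of $e$ primes of degree $h$, and $B_{j,e}$ involves no prime of degree $h$. Lemma~\ref{lem:mean} gives $\|B_{j,e}\|\ll1$. For $|X|=2$, the series $\sum_eY_eX^e$ is a product of $O(q^h)$ independent factors, each of mean $1$ and of the form $1+O(q^{-h/2})$. Each factor has fourth absolute moment $1+O(q^{-h})$, so the product has bounded $L^4$ norm. Cauchy's formula gives $\|Y_e\|_{L^4}\ll2^{-e}$. By independence and Cauchy--Schwarz,
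\[
\|Z_h^\ell B_j\|\leq\sum_e\|Z_h^\ell Y_e\|\,\|B_{j,e}\|\ll\|Z_h^{2\ell}\|^{1/2}\sum_e2^{-e}.
\]
The second estimate now follows from the first, after enlarging $C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} S. Agarwal and M. Krishnamurthy, \emph{A converse theorem for GL(2) over global fields without root numbers}, arXiv:2611.02217.
\bibitem{BBB} S. Bettin, J. W. Bober, A. R. Booker, B. Conrey, M. Lee, G. Molteni, T. Oliver, D. J. Platt and R. S. Steiner, \emph{A conjectural extension of Hecke's converse theorem}, Ramanujan J. 47 (2018).
\bibitem{BFL} A. R. Booker, M. Farmer and M. Lee, \emph{An extension of Venkatesh's converse theorem to the Selberg class}, Forum Math. Sigma 11 (2023).
\bibitem{BK} A. R. Booker and M. Krishnamurthy, \emph{A converse theorem for GL($n$)}, Adv. Math. 296 (2016).
\bibitem{BLZ} A. R. Booker, M. Lee and N. Zubrilina, \emph{Towards a twistless converse theorem}, arXiv:2611.07921.
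\bibitem{CPS} J. W. Cogdell and I. I. Piatetski-Shapiro, \emph{Converse theorems for $\GL_n$}, Publ. Math. IH\'ES 79 (1994).
\bibitem{CF} J. B. Conrey and D. W. Farmer, \emph{An extension of Hecke's converse theorem}, Int. Math. Res. Not. (1995).
\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).
\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A new proof of Hal\'asz's theorem, and its consequences}, Compos. Math. 155 (2019).
\bibitem{Hol} R. Holowinsky, \emph{A sieve method for shifted convolution sums}, Duke Math. J. 146 (2009).
\bibitem{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on GL(2)}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{Kat} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986).
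\bibitem{KMT} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{Correlations of multiplicative functions in function fields}, arXiv:2009.13497.
\bibitem{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002).
\bibitem{LZ} S. Li and P. Zhang, \emph{A converse theorem for GL(2) with unramified twists}, arXiv:2612.25674.
\bibitem{MR} K. Matom\"aki and M. Radziwi{\l}{\l}, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016).
\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem{PS} I. I. Piatetski-Shapiro, \emph{On the Weil--Jacquet--Langlands theorem}, in Lie groups and their representations, Halsted, 1975.
\bibitem{Serre} J.-P. Serre, \emph{Le probl\`eme des groupes de congruence pour $\mathrm{SL}_2$}, Ann. of Math. 92 (1970).
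\bibitem{Shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980).
\bibitem{Vas} L. N. Vaserstein, \emph{The group $\mathrm{SL}_2$ over Dedekind rings of arithmetic type}, Mat. Sb. 89 (1972).
\bibitem{Ven} A. Venkatesh, \emph{Limiting forms of the trace formula}, Ph.D. thesis, Princeton University, 2002.
\bibitem{Weil} A. Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. 168 (1967).
\end{thebibliography}
\end{document}
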